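# The cost of escaping degenerate saddle points on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturbed gradient descent escapes strict saddle points, in Euclidean space and on Riemannian manifolds, with a number of gradient queries that is polylogarithmic in the dimension $d$. We determine the cost of escaping *degenerate* saddle points, where descent first shows in a derivative of order $p\ge3$. Call $x$ an $(\epsilon,K)$-minimizer of order $p$ if no step $s$ from $x$ lowers the cost by more than $\epsilon+K\|s\|^{p+1}$. Let $K$ be a fixed multiple of the Lipschitz constant of the $p$th derivative, and let $\Delta$ be the initial optimality gap. In high dimension, finding such a point takes $\Theta(d^{p-1}\Delta/\epsilon)$ gradient queries, and $\Theta(d^{p-q}\Delta/\epsilon)$ queries to derivatives of order up to $q<p$. The lower bound holds for all randomized algorithms, and finite differences match it on any manifold. Thus the saving that randomization brings at order two vanishes at every higher order. On the positive side, if $K$ may grow linearly with $d$, a variant of perturbed Riemannian gradient descent finds third-order minimizers in polynomial time. These results answer a question of Jin et al. The key technical step shows that locating a rank-one spike in a noisy tensor of order $p\ge3$ takes $\Omega(d^p)$ linear measurements, even when they are chosen adaptively.

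## 1 Introduction

Let $f$ be a smooth, possibly non-convex function on a Riemannian manifold $\mathcal M$ of dimension $d$, for instance $\mathbb R^d$. Local methods for
$$\min_{x\in\mathcal M}f(x)$$
cannot be expected to find a global minimizer. They are judged by which saddle points they can leave, and at what cost.

For *strict* saddle points, where the Hessian has a negative eigenvalue, the cost is low. Jin et al. [10, 11] showed that perturbed gradient descent finds an approximate second-order critical point with a number of gradient queries polylogarithmic in $d$. Criscitiello and Boumal [7] and Sun et al. [18] extended this to manifolds, with perturbed Riemannian gradient descent (PRGD). These algorithms control the spectrum of a $d\times d$ matrix while reading a negligible part of it.

The guarantees stop at *degenerate* saddle points. An example is the origin for $(x_1x_2x_3-1)^2$, the loss of the smallest three-layer linear network. Anandkumar and Ge [2] gave a polynomial-time algorithm for third-order local minimizers, which reads the whole tensor of third derivatives. They also showed that order four is NP-hard. Jin et al. [11] then asked whether simple variants of gradient descent can reach third-order points efficiently, and they doubted that the overhead would remain logarithmic.

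We answer both parts of this question. For the overhead, we find the exact dependence on dimension, at every order $p\ge3$ and for every order of oracle. No algorithm does better, up to a constant, than rebuilding the entire $p$th derivative by finite differences at each step.

For gradient methods, we give Algorithm 1. Like the PRGD of [7], it steps on the manifold when the gradient is large, and otherwise works with the pullback $\hat f_x=f\circ\mathrm{Retr}_x$ in one tangent space. The difference is that it runs the perturbed steps twice. The first run produces a random point $z$, spread along the flat directions of $f$. Near a degenerate saddle point, the Hessian at $z$ is likely to have a negative eigenvalue. The second run exploits that eigenvalue.

**Algorithm 1** (parameters as in (2) below). Start at $x=x_0$ and repeat the following, with $g=\operatorname{grad}f(x)$.

1. If $\|g\|>\gamma$, set $x\leftarrow\mathrm{Retr}_x(-\min\{1/L,\,b/\|g\|\}\,g)$.
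2. Otherwise, for each $\mu\in\{L,L/2,L/4,\dots\}$ with $\mu\ge\mu_0$, run $J$ trials. In each trial:
   - Set $z_1=10^{-3}\mu\,(2L\kappa d)^{-1/2}\,\mathrm{Steps}(0,\,2L/\mu)$.
   - For each $z\in\{0,z_1\}$ with $\|z\|\le b/2$, compute $v=\mathrm{Steps}(z,\lceil C(L/\mu)\log\Lambda\rceil)$ and rescale it to length $\frac12\sqrt{\mu/\kappa}$. Record the candidates $-z$, $z+v$ and $z-v$.

   If some candidate $s$ has $\hat f_x(s)\le f(x)-\epsilon$, set $x\leftarrow\mathrm{Retr}_x(s)$. If none does, return $x$.

The procedure $\mathrm{Steps}(z,k)$ starts from $v_0=0$ and returns $v_k$, where
$$v_{j+1}=v_j-\eta\,\frac{\|v_j\|}{2h}\Big(\nabla\hat f_x\big(z+h\tfrac{v_j}{\|v_j\|}\big)-\nabla\hat f_x\big(z-h\tfrac{v_j}{\|v_j\|}\big)\Big)+\xi_j .$$
The $\xi_j$ are independent standard Gaussian vectors, and the middle term is zero if $v_j=0$.

### 1.1 Main result

**Theorem 1.1 (Informal).** *Let the pullbacks of $f$ have $\kappa$-Lipschitz $p$th derivatives, with $p\ge3$. Consider the task of finding $x$ such that $\hat f_x(s)\ge f(x)-\epsilon-K\|s\|^{p+1}$ for all steps $s$.*

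1. *If $K\ge\kappa$ is a fixed multiple of $\kappa$ and $d$ is large, the task has randomized complexity $\Theta(d^{p-q}\Delta/\epsilon)$ in queries to derivatives of order at most $q<p$.*
2. *If $p=3$ and $K=10^{11}d\kappa$, Algorithm 1 solves the task in polynomial time, using only values and gradients.*

With gradient queries, the dependence on dimension is therefore as follows.

| Order of the guarantee | Dependence on $d$ |
|---|---|
| 1 | none (gradient descent) |
| 2 | polylogarithmic [7, 10, 18] |
| 3 | $\Theta(d^2)$ (this paper) |
| $p\ge4$ | $\Theta(d^{p-1})$ (this paper) |

### 1.2 Other related work

Besides [2], Zhu et al. [24] compute third-order points, and Cartis, Gould and Toint [6] treat all orders. These methods receive all derivatives up to the target order, and [6] counts a whole tensor as one evaluation. Our matching upper bound is the regularized Taylor method of [3, 6] with finite differences, and we claim no novelty for it.

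Recent work settles many complexity questions at orders one and two. There are sharp lower bounds for stationary points under higher-order smoothness [22, 23], and tradeoffs between gradient and Hessian queries [19]. There are also higher-order Riemannian methods [9] and a trust-region method with logarithmic dependence on $d$ [8]. To our knowledge, no earlier result gives the dependence on $d$ beyond order two.

Our lower bound uses the spiked tensor model of Richard and Montanari [16], inside a chain of hidden stages in the tradition of Carmon et al. [5]. For spiked *matrices*, adaptive lower bounds are due to Simchowitz et al. [17], from whom we take the idea of truncating the likelihood, and to Kacham and Woodruff [12]. Those bounds concern a logarithmic number of rounds, after which the power method succeeds.

Algorithm 1 combines three known ideas. Contracting a tensor with a random vector goes back to Khot and Naor [13]. Finding negative curvature from gradient differences is from [1, 20]. Stepping both ways to cancel the cubic term is from [4, 21]. The resulting guarantee loses a factor $\sqrt d$ on the third derivative, where [2] loses $d^{3/2}$.

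## 2 Preliminaries: Pullbacks, queries and information

A retraction is a smooth map $\mathrm{Retr}\colon\mathrm T\mathcal M\to\mathcal M$ such that $\mathrm{Retr}_x(0)=x$ and $\mathrm D\mathrm{Retr}_x(0)$ is the identity. On $\mathbb R^d$ we use $x+s$. A *query of order $q$* names $(x,s)$ and returns the exact derivatives of $\hat f_x$ at $s$ of orders $0,\dots,q$. A *gradient query* has order one.

For tensors, $\|T\|_{\rm op}$ is the supremum of $|T[u_1,\dots,u_k]|$ over unit vectors, and $\|T\|_F$ is the Frobenius norm. We write $\mathrm{KL}$ for relative entropy and $I$ for mutual information. We use two published results.

**(F1) Transport inequality** [15]. Let $n\ge4$, and let $\pi$ be the uniform law on a product of unit spheres of $\mathbb R^n$. Every law $\pi'$ has a coupling $(a,a^0)$ with $\pi$ such that $\mathbb E\sum_l\|a_l-a_l^0\|^2\le\frac4n\mathrm{KL}(\pi'\|\pi)$. This holds because the Ricci curvature is at least $n-2$.

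**(F2) Innovation formula** [14, Ch. 7]. Let $Z_u=\int_0^uh_s\,ds+B_u$, where $B$ is a Brownian motion and $h$ is bounded and adapted. The relative entropy of the law of $Z$ with respect to Wiener measure is $\frac12\int\mathbb E\big[\mathbb E[h_u\mid Z_{\le u}]^2\big]du$.

We also use three standard estimates. Let $a$ be uniform on the unit sphere of $\mathbb R^n$.

- For unit $e$ and $t\ge0$, $\mathbb P(\langle a,e\rangle\ge t)\le e^{-nt^2/2}$.
- For any matrix $M$, $\mathrm{Var}(a^\top Ma)\le2\|M\|_F^2/n^2$.
- A tensor $G\in(\mathbb R^n)^{\otimes p}$ with independent standard Gaussian entries has $\|G\|_{\rm op}\le C_p\sqrt n$ with probability at least $1-e^{-n}$.

## 3 The complexity of escaping degenerate saddle points

### 3.1 Assumptions

As in [7], regularity is imposed on the pullbacks, in balls of radius $b\in(0,\infty]$.

**Assumption 1.** $f(x_0)-\inf f\le\Delta$.

**Assumption 2.** $f$ is $C^{p+1}$, and $\|\nabla^{p+1}\hat f_x(s)\|_{\rm op}\le\kappa$ for all $x$ and all $\|s\|\le b$.

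The next assumption is needed only for Algorithm 1. Its last condition can be met by enlarging $\kappa$.

**Assumption 3.** $\|\nabla^2\hat f_x(s)\|_{\rm op}\le L$ for all $x$ and all $\|s\|\le b$, and $\kappa b^2\ge L$.

If $\mathcal M$ is compact and $f$ is $C^{p+1}$, all three hold for any retraction and any finite $b$, by compactness.

**Definition 3.1.** A point $x$ is an *$(\epsilon,K)$-minimizer of order $p$* if
$$\hat f_x(s)\ge f(x)-\epsilon-K\|s\|^{p+1}\qquad\text{for all }\|s\|\le b.\tag{1}$$

As $\epsilon\to0$ with $K$ fixed, limits of such points are $p$th-order local minimizers in the sense of [2]. For $p=2$, Taylor's theorem shows that the $\varepsilon$-second-order critical points of [7] satisfy (1) with $K=\kappa$ and $\epsilon=O(\varepsilon^{3/2}/\sqrt\kappa)$. For $p=3$, the definition rejects every point of $t\mapsto t^3$ once $\epsilon$ is small. This includes points just to the right of the origin, which have a small gradient and a positive Hessian.

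### 3.2 Main results

**Theorem 3.2 (Lower bound).** *For each $p\ge3$ there are $c,C>0$ with the following property. Let $0\le q<p$ and $A=K/\kappa\ge1$, and suppose*
$$d\ge CA^{8p},\qquad CA^p\le\Delta/\epsilon\le d/\log d .$$
*Consider a randomized algorithm that makes at most $Q$ queries of order $q$. Suppose it outputs an $(\epsilon,K)$-minimizer of order $p$ with probability at least $1/2$, for every $C^\infty$ function on $\mathbb R^d$ that satisfies Assumptions 1 and 2 with $x_0=0$ and $b=\infty$. Then*
$$Q\ge c\,A^{-9p}\,d^{p-q}\,\Delta/\epsilon .$$
*The hard functions also satisfy $\|\nabla^jf\|_{\rm op}\le\kappa R^{p+1-j}$ for $2\le j\le p$, where $R=C(A^p\epsilon/\kappa)^{1/(p+1)}$.*

By the last statement, fixed Lipschitz bounds on the gradient, the Hessian and so on do not help when $\epsilon$ is small.

**Theorem 3.3 (Matching upper bound).** *Let $p\ge3$ and $0\le q<p$. Under Assumptions 1 and 2, on any manifold, a deterministic algorithm finds an $(\epsilon,\kappa)$-minimizer of order $p$ with at most $(1+4\Delta/\epsilon)\binom{d+p-q}{p-q}$ queries of order $q$.*

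For fixed $p$ and $A$, the two bounds agree up to a constant. At order three, each decrease of $\epsilon$ thus costs $\Theta(d^3)$ function values, $\Theta(d^2)$ gradients or $\Theta(d)$ Hessians.

The algorithm behind Theorem 3.3 minimizes polynomials globally, so it is efficient only in queries. For Algorithm 1, let $C$ be a large universal constant, let $\delta\in(0,1)$, and set
$$\begin{gathered}K=10^{11}d\kappa,\qquad\mu_0=\sqrt{K\epsilon},\qquad\gamma=\tfrac12\epsilon^{3/4}K^{1/4},\qquad\eta=\tfrac1{2L},\\ \Lambda=\frac{2dL}{\mu_0},\qquad h=\Lambda^{-C/2}\sqrt{L/\kappa},\qquad J=\Big\lceil4\log\frac{1+\Delta/\epsilon}{\delta}\Big\rceil.\end{gathered}\tag{2}$$

**Theorem 3.4.** *Let Assumptions 1–3 hold with $p=3$, and let $\mu_0\le L$. With probability at least $1-\delta$, Algorithm 1 returns an $(\epsilon,K)$-minimizer of order three. It makes*
$$O\Big(\Big(1+\frac\Delta\epsilon\Big)\frac{L}{\sqrt{K\epsilon}}\,J\log\Lambda\Big)$$
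*gradient queries, with $O(1)$ vector operations per query.*

### 3.3 Main proof ideas

At a degenerate saddle point, the descent direction can be hidden as a rank-one spike in the $p$th derivative. A small random tensor masks the spike without removing the descent. Each number that the oracle returns is then a linear measurement of the noisy tensor. The following result says that a constant fraction of all possible measurements is needed.

**Theorem 3.5.** *Let $p\ge3$, and let $c_0>0$ be small enough in terms of $p$. Let $\beta\ge1$ and $n\ge\beta^3/c_0$. Let*
$$X=a_1\otimes\cdots\otimes a_p,\qquad T=X+G/\sqrt{\beta n},$$
*where the $a_l$ are independent and uniform on the unit sphere of $\mathbb R^n$, and $G$ is an independent standard Gaussian tensor. A randomized strategy adaptively chooses $N\le c_0^2\beta^{-4}n^p$ tensors $S_i$ and observes $\langle S_i,T\rangle$. If $P$ is the orthogonal projector onto their span, then*
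$$\mathbb P\big(\|PX\|_F^2>c_0\beta^{-4}\big)\le1/10 .$$

The noise has operator norm $O(\beta^{-1/2})$, so for large $\beta$ the spike is easy to identify from all of $T$.

The usual information argument does not prove this theorem. Measurements with $\|PX\|_F^2=t$ give about $\beta nt$ nats about $X$. That much information could raise $\|PX\|_F^2$ to about $\beta t$, so the estimate does not close. We show that the information about any *single* factor $a_l$ is much smaller, of order $nt^{3/2}$. We also show that, to first order, only information about single factors can raise $\|PX\|_F$.

To obtain the factor $\Delta/\epsilon$, we chain many independent tensors on a shared set of variables. Finding one spike reveals a hidden location, and only near that location can the next tensor be queried.

## 4 About the role of order two

Theorem 3.5 is false for $p=2$, because the power method finds the spike with $O(n\log n)$ measurements. Our proof uses $p\ge3$ in one place, inequality (5). Once $a_1$ is fixed, a measurement of $X$ is a product of $p-1$ unknown factors. If there are at least two, partial knowledge of them helps only to second order. For matrices there is one, and the gain compounds from round to round. This amplification is what perturbed gradient descent uses.

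Curvature of the manifold plays no part in this dichotomy. The lower bound holds in flat space, and the upper bounds depend on the manifold only through its dimension and the constants in the assumptions.

## 5 Perspectives

Three questions remain open.

First, the dependence on $A=K/\kappa$ is not tight. For $p=3$, Theorem 3.2 covers $A$ up to order $d^{1/24}$, while Algorithm 1 needs $A$ of order $d$. We do not know the smallest $A$ that is attainable in polynomial time.

Second, the lower bound is a high-dimensional one. We do not know the complexity when $\Delta/\epsilon$ is much larger than $d$.

Third, Algorithm 1 modifies PRGD. We have not shown that unmodified PRGD has the same guarantee.

## References

[1] Z. Allen-Zhu, Y. Li. Neon2: Finding local minima via first-order oracles. NeurIPS, 2018.

[2] A. Anandkumar, R. Ge. Efficient approaches for escaping higher order saddle points in non-convex optimization. COLT, 2016.

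[3] E. Birgin, J. Gardenghi, J. Martínez, S. Santos, Ph. Toint. Worst-case evaluation complexity for unconstrained nonlinear optimization using high-order regularized models. Math. Program., 2017.

[4] Y. Carmon, J. Duchi, O. Hinder, A. Sidford. "Convex until proven guilty": Dimension-free acceleration of gradient descent on non-convex functions. ICML, 2017.

[5] Y. Carmon, J. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. Math. Program., 2020.

[6] C. Cartis, N. Gould, Ph. Toint. Sharp worst-case evaluation complexity bounds for arbitrary-order nonconvex optimization with inexpensive constraints. SIAM J. Optim., 2020.

[7] C. Criscitiello, N. Boumal. Efficiently escaping saddle points on manifolds. NeurIPS, 2019.

[8] R.-A. Dragomir, X. Jiang, B. Sun, N. Boumal. A practical randomized trust-region method to escape saddle points in high dimension. arXiv:2603.15494.

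[9] D. H. Gutman, G. Lobo. An invitation to higher-order Riemannian optimization: Optimal and implementable methods. arXiv:2601.22126.

[10] C. Jin, R. Ge, P. Netrapalli, S. Kakade, M. Jordan. How to escape saddle points efficiently. ICML, 2017.

[11] C. Jin, P. Netrapalli, R. Ge, S. Kakade, M. Jordan. On nonconvex optimization for machine learning: Gradients, stochasticity, and saddle points. J. ACM, 2021.

[12] P. Kacham, D. Woodruff. Lower bounds on adaptive sensing for matrix recovery. NeurIPS, 2023.

[13] S. Khot, A. Naor. Linear equations modulo 2 and the $L_1$ diameter of convex bodies. SIAM J. Comput., 2008.

[14] R. Liptser, A. Shiryaev. Statistics of Random Processes I. Springer, 2001.

[15] F. Otto, C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. J. Funct. Anal., 2000.

[16] E. Richard, A. Montanari. A statistical model for tensor PCA. NeurIPS, 2014.

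[17] M. Simchowitz, A. El Alaoui, B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. STOC, 2018.

[18] Y. Sun, N. Flammarion, M. Fazel. Escaping from saddle points on Riemannian manifolds. NeurIPS, 2019.

[19] W. Wu et al. Gradient-Hessian query tradeoffs: Matching lower bounds in logarithmic dimension. arXiv:2610.22208.

[20] Y. Xu, R. Jin, T. Yang. First-order stochastic algorithms for escaping from saddle points in almost linear time. NeurIPS, 2018.

[21] Y. Yu, P. Xu, Q. Gu. Third-order smoothness helps: Faster stochastic optimization algorithms for finding local minima. NeurIPS, 2018.

[22] H. Zhang et al. Matching randomized first-order bounds for higher-order smooth nonconvex optimization. arXiv:2610.17074.

[23] D. Zhou. Sharp first-order lower bounds for higher-order smooth nonconvex optimization. arXiv:2606.05438.

[24] X. Zhu, J. Han, B. Jiang. An adaptive high order method for finding third-order critical points of nonconvex optimization. J. Global Optim., 2022.

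## Appendix A. Proofs for the main results

### A.1 Proof of Theorem 3.3

At the current point $x$, fix an orthonormal basis of the tangent space. Query at the $\binom{d+p-q}{p-q}$ points $h\alpha$ with $\alpha\in\mathbb N^d$ and $|\alpha|\le p-q$. Polynomials of degree $p-q$ are determined by their values on this set. Interpolating $\nabla^q\hat f_x$ therefore gives the derivatives of orders $q,\dots,p$ at the origin, with error $O_{d,p}(\kappa h)$. The query at the origin gives the lower-order derivatives exactly.

Let $\kappa'=\kappa/(p+1)!$. For $h$ small enough in terms of $d,p,b,\kappa,\epsilon$, the resulting Taylor polynomial $\tilde f$ satisfies
$$|\hat f_x(s)-\tilde f(s)|\le\epsilon/4+2\kappa'\|s\|^{p+1}\qquad\text{for }\|s\|\le b.$$
Minimize $\tilde f(s)+2\kappa'\|s\|^{p+1}$ over $\|s\|\le b$. If the minimum is at most $f(x)-\epsilon/2$, move to the minimizer. This lowers $f$ by at least $\epsilon/4$, so it happens at most $4\Delta/\epsilon$ times. Otherwise $\hat f_x(s)\ge f(x)-3\epsilon/4-4\kappa'\|s\|^{p+1}$ for all $\|s\|\le b$, and we return $x$. ∎

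### A.2 The hard function

In the rest of Appendix A, unspecified constants depend only on $p$. Fix three smooth functions:

- $\chi\colon\mathbb R\to[0,1]$ is nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
- $\psi\colon[0,\infty)\to\mathbb R$ is nondecreasing, equal to $0$ on $[0,1]$, with $\psi'=1$ on $[2,\infty)$.
- $w\colon[0,\infty)\to[-1,0]$ is nondecreasing, equal to $-1$ on $[0,0.1]$ and to $0$ on $[0.4,\infty)$, with $w'\ge1$ on $[0.2,0.3]$.

Put $\alpha=4^{-p-1}$ and $\Theta(t)=1-\chi(t/\alpha)$. Thus $\Theta$ is nondecreasing, vanishes for $t\le\alpha$, and equals $1$ for $t\ge2\alpha$.

The variables are $y=(y_1,\dots,y_p)\in(\mathbb R^n)^p$ and $z=(z_1,\dots,z_m)\in(\mathbb R^\ell)^m$. Stage $j$ has a unit vector $v_j\in\mathbb R^\ell$, a tensor product $X_j$ of $p$ unit vectors, and a tensor $T_j$ close to $X_j$. Define
$$r_j=\|z_j-v_j\|,\qquad o_j=1-\chi(10r_j-1),\qquad\omega_j=\chi\Big(4\Big(\sum_{i<j}o_i+1-o_j\Big)\Big),$$
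$$\phi_j=T_j[y_1,\dots,y_p]\prod_l\chi(\|y_l\|/2).$$
Here $o_j=0$ if $r_j\le0.2$, and $o_j=1$ if $r_j\ge0.3$. The gate $\omega_j$ selects the first stage at which $z_j$ is away from $v_j$. With a constant $M$ chosen below, set
$$F=M\sum_l\psi(\|y_l\|)+M\sum_j\big(\psi(\|z_j\|)+w(r_j)\big)-\sum_j\omega_j\big(\phi_j+\Theta(\phi_j)e^{-r_j^2}\big).$$

**Lemma A.1.** *There are constants $M$, $C_1$ and $\sigma_0\le1/8$ such that the following holds. Let $0<\sigma\le\sigma_0$, and suppose $\|T_j-X_j\|_{\rm op}\le(\sigma/8)^p$ for all $j$.*

*(a) $F(0)-\inf F\le2Mm$, and $\|\nabla^kF\|_{\rm op}\le C_1$ for $2\le k\le p+1$.*

*(b) Every point with $r_m>0.4$ lies within distance $\sqrt{2p}\,\sigma$ of a point where $F$ is lower by at least $\sigma^p/4$.*

*Proof.* (a) A sum of functions of disjoint blocks of variables has its derivatives of order $k\ge2$ bounded, in operator norm, by the largest bound for a single block. This covers the first two sums in $F$, and also $\Sigma_j=\sum_{i<j}o_i+1-o_j$. Since $\Sigma_j$ is nonnegative with bounded Hessian, $\|\nabla\Sigma_j\|^2=O(\Sigma_j)$.

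All derivatives of $\omega_j$, including $\omega_j$ itself, vanish unless $\Sigma_j<1/2$. Hence those of order at most $p+1$ are bounded by a constant. The inequality $\Sigma_j<1/2$ forces $o_j>1/2$ and $o_i<1/2$ for $i<j$, so it holds for at most one $j$ at each point.

Since $\|T_j\|_{\rm op}\le2$, the last sum in $F$ therefore has derivatives of orders $0,\dots,p+1$ bounded by a constant $C_0$. Take $M=C_0+1$. Then $F(0)=0$ and $F\ge-Mm-C_0$, which proves (a).

(b) If $\|\nabla F\|\ge6e^{-9}$, a step of length $\sigma$ gains at least $6e^{-9}\sigma-C_1\sigma^2/2$. This is at least $\sigma^p/4$ for small $\sigma_0$. Note also that moving $z_j$ toward $v_j$ does not increase $\psi(\|z_j\|)$ or $w(r_j)$.

If some $\|y_l\|\ge2$ or some $\|z_j\|\ge2$, the radial derivative in that block is at least $M-C_0=1$. If some $r_j\in[0.2,0.3]$, the derivative toward $v_j$ is at most $-M+C_0=-1$. We may thus assume that none of these occurs.

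Let $j$ be the first index with $r_j>0.3$. Near our point, $\omega_j=1$ and all other gates vanish. If $\phi_j\ge2\alpha$, the derivative toward $v_j$ is at most $-2r_je^{-r_j^2}\le-6e^{-9}$, because $0.3\le r_j\le3$.

It remains to treat $\phi_j<2\alpha$. Write $X_j=a_1\otimes\cdots\otimes a_p$ and $u_l=\langle a_l,y_l\rangle$. We will find $y'$ such that
$$\|y'-y\|\le\sqrt{2p}\,\sigma,\qquad\|y_l'\|\le\max\{1,\|y_l\|\},\qquad X_j[y']\ge X_j[y]+\sigma^p/2 .$$
This suffices. At both points, $\phi_j$ differs from $X_j$ by at most $(\sigma/4)^p$, so $\phi_j$ rises by at least $\sigma^p/4$. The terms $\psi(\|y_l\|)$ do not increase, and $\Theta$ is nondecreasing.

Let $I=\{l:|u_l|\le1/4\}$. If $I$ is empty, then $|X_j[y]|>4\alpha$ while $X_j[y]<3\alpha$, so $X_j[y]<-4^{-p}$. Replacing $y_1$ by $(1-\sigma)y_1$ then raises $X_j$ by at least $\sigma4^{-p}\ge\sigma^p/2$.

Otherwise, for each $l\in I$, replace $u_l$ by $u_l+\varepsilon_l\sigma$, with a sign $\varepsilon_l$. If the part of $y_l$ orthogonal to $a_l$ is longer than $1/2$, also shorten it by $\sigma$. In that case $\|y_l\|^2$ changes by at most $\sigma/2+2\sigma^2-\sigma\le0$. In the other case, $\|y_l'\|<1$.

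For independent uniform signs, $X_j[y']-X_j[y]$ has mean zero. Its correlation with $\prod_{l\in I}\varepsilon_l$ has magnitude $\sigma^{|I|}\prod_{l\notin I}|u_l|\ge\sigma^p$. Its positive part therefore has mean at least $\sigma^p/2$, so some choice of signs works. ∎

### A.3 Proof of Theorem 3.2

**Parameters.** Choose $\sigma=c_1/A$, with $c_1\le\sigma_0$ so small that $C_1A(\sqrt{2p}\,\sigma)^{p+1}\le\sigma^p/16$. Put $\epsilon_0=\sigma^p/8$. By Lemma A.1, no point with $r_m>0.4$ is an $(\epsilon_0,C_1A)$-minimizer of $F$. Define
$$f(x)=\frac{\epsilon}{\epsilon_0}F(x/R_0),\qquad R_0^{p+1}=\frac{C_1\epsilon}{\epsilon_0\kappa}.$$
Then $f$ satisfies Assumption 2 and the stated lower-order bounds. Its $(\epsilon,K)$-minimizers correspond to the $(\epsilon_0,C_1A)$-minimizers of $F$.

Take $m=\lfloor c_2A^{-p}\Delta/\epsilon\rfloor$, $n=\lfloor d/2p\rfloor$ and $\ell=\lfloor d/2m\rfloor$, and let $F$ ignore any leftover coordinates. For small $c_2$, Assumption 1 holds and $\ell\ge10(p+2)\log d$.

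Draw the $v_j$ uniformly and the $T_j$ as in Theorem 3.5, all independently. Use $\beta=C_p^2(8/\sigma)^{2p}$, which is of order $A^{2p}$, and take $c_0<(\alpha/(2\cdot4^p))^2$. The hypothesis of Lemma A.1 holds on an event $\mathcal E$ of probability at least $1-me^{-n}$. Let
$$Q_0=\big\lfloor c_0^2\beta^{-4}n^p/(1+pn)^q\big\rfloor ,$$
which is of order $A^{-8p}d^{p-q}$. Treat the output as one more query, and suppose that $Q+1\le mQ_0/2$. We show that the algorithm then fails with probability greater than $1/2$.

**A simpler oracle.** Obtain $F^{(j)}$ from $F$ by replacing $w(r_i)$ by $0$, $o_i$ by $1$ and $\Theta(\phi_i)$ by $0$, for all $i\ge j$. Then $F^{(j)}$ depends only on $v_1,\dots,v_{j-1}$ and $T_1,\dots,T_j$. It agrees with $F$ near any point where $\phi_j<\alpha$ and $r_i>0.4$ for all $i\ge j$. Also $F^{(m+1)}=F$.

Consider an oracle with a state $j$, initially $1$. On each query, it increments $j$ as long as $j\le m$ and $\phi_j\ge\alpha$ at the queried point. It then answers using $F^{(j)}$.

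The queries answered in states $j\le i$ are determined without reference to $v_i$. For fixed $z_i$, the inequality $r_i\le0.4$ confines $v_i$ to a cap of measure at most $e^{-\ell/3}$. So, except with probability $(Q+1)me^{-\ell/3}\le1/d$, every query answered in a state $j$ has $r_i>0.4$ for all $i\ge j$. On that event, the two oracles give the same answers.

**Most stages are slow.** Nothing depends on $T_j$ before the state reaches $j$. Examining a query in state $j$ requires only the derivatives of $y\mapsto T_j[y]$ of orders at most $q$. These are at most $(1+pn)^q$ linear measurements of $T_j$, and they include $T_j[y]$ itself.

Condition on all randomness other than $T_j$. The first $Q_0$ queries examined in state $j$ then form a strategy as in Theorem 3.5. Let $P_j$ be its projector, and let $U_j$ be the event that state $j$ is reached and $\|P_jX_j\|_F^2>c_0\beta^{-4}$. We have $\mathbb P(U_j)\le1/10$.

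Suppose $\mathcal E$ holds and one of those $Q_0$ queries has $\phi_j\ge\alpha$. Then all $\|y_l\|<4$, and $X_j[y]\ge\alpha-(\sigma/2)^p\ge\alpha/2$. Hence $\|P_jX_j\|_F\ge\alpha/(2\cdot4^p)$, and $U_j$ occurs. In other words, on $\mathcal E\setminus U_j$, the oracle answers at least $Q_0$ queries in state $j$ before it leaves that state.

By Markov's inequality, with probability at least $4/5$, fewer than $m/2$ of the events $U_j$ occur. Reaching state $m+1$ then takes more than $mQ_0/2$ queries. So the output is answered in a state $j\le m$ and has $r_m>0.4$.

The probability that $\mathcal E$ holds and the algorithm succeeds is therefore at most $1/5+1/d$. For large $d$, this is less than $\mathbb P(\mathcal E)/2$, a contradiction. Thus $Q+1>mQ_0/2$, which gives the theorem. ∎

## Appendix B. Proof of Theorem 3.5

Norms of tensors in this appendix are Frobenius norms. Put $\theta^2=\beta n$, $t=c_0\beta^{-4}$ and $\nu=N/n^p$. Then $\nu\le c_0t$ and $1/n\le\beta t$.

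Condition on the strategy's randomness. After orthonormalizing and padding, we may assume that $S_1,\dots,S_N$ are orthonormal. The rescaled answers are $\theta\xi_i+g_i$, where $\xi_i=\langle S_i,X\rangle$ and the $g_i$ are independent standard Gaussians, independent of $X$.

**Step 1: censoring.** Let $\tau$ be the first $i$ with $\xi_1^2+\dots+\xi_i^2>t$, or $N+1$ if there is none. Replace answer $i$ by $\theta\xi_i1_{i<\tau}+g_i$. This does not affect $S_1,\dots,S_\tau$, so it does not change the event $\{\tau\le N\}=\{\|PX\|^2>t\}$. We work in this censored model from now on.

Realize answer $i$ as the increment over $[i-1,i]$ of a process $Z$ that has drift $\theta\xi_i1_{i<\tau}$ on that interval and unit Brownian noise. The $S_i$ and $P$ are functions of $Z$.

Let $\mathsf a$ be any subfamily of $a=(a_1,\dots,a_p)$. The information $I(\mathsf a;Z)$ is at most the mean relative entropy of the law of $Z$ given $\mathsf a$ with respect to Wiener measure. By (F2) and Jensen's inequality,
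$$I(\mathsf a;Z)\le\frac{\theta^2}2\,\mathbb E\sum_i\mathbb E\big[\xi_i1_{i<\tau}\mid\mathsf a,Z\big]^2.\tag{3}$$
In particular, $I(a;Z)\le\beta nt/2$.

We will use the following expansion. For unit vectors $a_l$ and $a_l^0$, with $e_l=a_l-a_l^0$, telescoping twice gives
$$\bigotimes_la_l=\bigotimes_la_l^0+\sum_lE_l+\mathcal R,\qquad\|\mathcal R\|\le\frac p2\sum_l\|e_l\|^2.\tag{4}$$
Here $E_l=a_1^0\otimes\cdots\otimes e_l\otimes\cdots\otimes a_p^0$.

**Step 2: little is learned about a single factor.** Condition on $(a_1,Z)$, and define
$$\Gamma=\sup_{\|B\|\le1}\mathbb E\big[\,|\langle B,X\rangle|\ \big|\ a_1,Z\big].$$
Let $X'$ be a conditionally independent copy of $X$, with corresponding $\xi_i'$ and $\tau'$. The sum in (3), for $\mathsf a=a_1$, is the conditional mean of $\sum_{i<\min(\tau,\tau')}\xi_i\xi_i'$. This quantity is at most
$$\Big|\Big\langle\sum_{i<\tau}\xi_iS_i,\,X'\Big\rangle\Big|+\Big|\Big\langle\sum_{i<\tau'}\xi_i'S_i,\,X\Big\rangle\Big|.$$
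In each inner product, the first tensor has norm at most $\sqrt t$ and is conditionally independent of the second. The sum in (3) is therefore at most $2\sqrt t\,\Gamma$.

To bound $\Gamma$, use (F1) to couple $(a_2,\dots,a_p)$ with independent uniform vectors $(a_2^0,\dots,a_p^0)$, conditionally on $(a_1,Z)$. Set $a_1^0=a_1$, and let $W^2$ be the conditional mean of $\sum_l\|e_l\|^2$. By the chain rule for information,
$$\mathbb EW^2\le\tfrac4n\,I(a_2,\dots,a_p;Z\mid a_1)\le2\beta t .$$

Now pair (4) with a fixed $B$ of norm at most one. The first term has mean absolute value at most $n^{-(p-1)/2}\le1/n$. For $l\ge2$, we have $\langle B,E_l\rangle=\langle w_l,e_l\rangle$, where $w_l$ is the contraction of $B$ with $a_1$ and $p-2$ independent uniform vectors. Since $p\ge3$, the mean of $\|w_l\|^2$ is at most $n^{-(p-2)}\le1/n$. Using $|\langle w_l,e_l\rangle|\le\frac12(\|w_l\|^2+\|e_l\|^2)$, we get
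$$\Gamma\le p\,(1/n+W^2).\tag{5}$$
Hence $\mathbb E\Gamma\le3p\beta t$. The same argument applies to every factor, so (3) gives
$$I(a_l;Z)\le3p\,\beta^2n\,t^{3/2}\qquad\text{for all }l.\tag{6}$$

**Step 3: to first order, only single factors matter.** Conditionally on $Z$, use (F1) to couple all of $a$ with independent uniform vectors $a^0$. Then $\mathbb E\sum_l\|e_l\|^2\le2\beta t$. We apply $P$ to (4). Since $a^0$ is independent of $Z$, the first term has mean square $\nu$. The remainder has mean norm at most $p\beta t$.

Write $\|PE_l\|^2=e_l^\top Q_le_l$, where the $n\times n$ matrix $Q_l$ is the contraction of $P$ on both sides with the vectors $a_k^0$, $k\ne l$. Let $\bar Q_l=\mathbb E[Q_l\mid Z]$. Then $0\preceq\bar Q_l\preceq I$ and $\operatorname{tr}\bar Q_l=\nu n$. Moreover,
$$\|PE_l\|\le\|\bar Q_l^{1/2}a_l^0\|+\|\bar Q_l^{1/2}a_l\|+\|Q_l-\bar Q_l\|^{1/2}\|e_l\|.\tag{7}$$

The first term in (7) has mean at most $\sqrt\nu$.

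The second term is a $1$-Lipschitz function of $a_l$. By (F1) on a single sphere and by (6), its mean is at most
$$\sqrt\nu+\sqrt{4I(a_l;Z)/n}\le\sqrt\nu+\sqrt{12p}\,\beta t^{3/4}.$$

For the third term, fix $k\ne l$. Let $R$ be the $n^2\times n^2$ matrix obtained by contracting $P$ with all the $a_i^0$ other than $a_k^0$ and $a_l^0$. Then $0\preceq R\preceq I$, so $\mathbb E\|R\|^2\le\mathbb E\operatorname{tr}R=\nu n^2$. The entries of $Q_l$ are the quadratic forms in $a_k^0$ given by the $n\times n$ blocks of $R$. Their variances over $a_k^0$ thus sum to at most $2\|R\|^2/n^2$. The Efron–Stein inequality, applied conditionally on $Z$, gives $\mathbb E\|Q_l-\bar Q_l\|^2\le2p\nu$. By Cauchy–Schwarz, the third term has mean at most $(2p\nu)^{1/4}\sqrt{2\beta t}$.

Altogether,
$$\mathbb E\|PX\|\le(2p+1)\sqrt\nu+p\sqrt{12p}\,\beta t^{3/4}+p(2p\nu)^{1/4}\sqrt{2\beta t}+p\beta t .$$
Since $t=c_0\beta^{-4}$ and $\nu\le c_0t$, each term is $O_p(c_0^{1/4})\sqrt t$. For small $c_0$, the sum is at most $\sqrt t/10$. Markov's inequality finishes the proof. ∎

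## Appendix C. Proof of Theorem 3.4

Fix $x$. Write $\hat f=\hat f_x$, and let $g,H,T$ be its first three derivatives at the origin. A *scale* is one of the values of $\mu$ in Algorithm 1. Comparing the Hessians at $\pm\sqrt{L/\kappa}\,u$, for unit $u$, gives $\|T\|_{\rm op}\le\frac32\sqrt{L\kappa}$. For large $C$ we have $h\le b/2$, so all queries lie in the ball of radius $b$.

We first compare $\mathrm{Steps}(z,k)$ with a linear recursion. Put $M=I-\eta\nabla^2\hat f(z)$, $m=\max\{1,\|M\|_{\rm op}\}$ and $\Xi=\sum_{j<k}\|\xi_j\|$. By Assumption 2, $v_{j+1}$ differs from $Mv_j+\xi_j$ by at most $\eta\kappa h^2\|v_j\|/6\le\Lambda^{-C}\|v_j\|$. For the values of $k$ used, $k\Lambda^{-C}\le1/2$, so $\|v_j\|\le2m^j\Xi$. Hence
$$\|v_k-\bar v\|\le2k\Lambda^{-C}m^k\,\Xi,\qquad\text{where }\bar v=\sum_{j<k}M^{k-1-j}\xi_j.\tag{8}$$
With probability at least $0.99$, we have $\Xi\le100k\sqrt d$.

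**Lemma C.1.** *Suppose $\|g\|\le\gamma$ and $H\succeq-\mu_0I$, and suppose $x$ is not an $(\epsilon,K)$-minimizer of order three. Then there are a scale $\mu$ and a unit vector $u$ with $\langle u,Hu\rangle\le\mu$ and $|T[u,u,u]|\ge\sqrt{K\mu}$.*

*Proof.* Let $s=ru$ violate (1), with $\|u\|=1$. By the weighted AM–GM inequality, $\gamma r\le\frac38\epsilon+\frac18Kr^4$. Taylor's theorem then gives
$$\tfrac12r^2\langle u,Hu\rangle+\tfrac16r^3\,T[u,u,u]<-\tfrac12(\epsilon+Kr^4).$$
Set $\mu'=\langle u,Hu\rangle+\epsilon/r^2+Kr^2$. Since $\epsilon/r^2+Kr^2\ge2\mu_0$, we have $\mu'\ge\max\{\mu_0,Kr^2/2\}$. Therefore $|T[u,u,u]|\ge3\mu'/r\ge2\sqrt{K\mu'}$. Take for $\mu$ the smallest scale that is at least $\min\{\mu',L\}$. ∎

Call $z$ *good at scale $\mu$* if
$$\langle z,Hz\rangle\le\frac{\mu^2}{400\kappa},\qquad\|z\|^2\le\frac{\mu}{400\kappa},\qquad\lambda_{\min}(\nabla^2\hat f(z))\le-\frac\mu2 .$$
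A good point has $\|z\|\le b/2$.

**Lemma C.2.** *In the setting of Lemma C.1, a trial at that scale $\mu$ produces a good $z_1$ with probability at least $0.37$.*

*Proof.* Here $k=1/(\eta\mu)$. Let $B=H+2\mu I$, so that $B\succeq\mu I$. Along an eigenvector of $H$ with eigenvalue $\lambda$, the variance of $\bar v$ is $V=\sum_{j<k}(1-\eta\lambda)^{2j}$. If $|\lambda|\le\mu$, each term lies in $[e^{-2},e^2]$. If $\lambda\ge\mu$, summing the series gives $(1-e^{-2})/2\le\eta\lambda V\le1$. In both cases,
$$1/8\le\eta(\lambda+2\mu)V\le23 .$$

Let $\bar z$ be defined like $z_1$, with $\bar v$ in place of $v_k$. It is a centered Gaussian vector whose covariance lies between $\frac\vartheta8B^{-1}$ and $23\vartheta B^{-1}$, where $\vartheta=10^{-6}\mu^2/(\kappa d)$. By Markov's inequality, $\langle\bar z,B\bar z\rangle\le\mu^2/(1600\kappa)$ with probability at least $0.9$.

Let $w=T[u,u,\cdot\,]$. The variance of $T[\bar z,u,u]$ is at least
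$$\frac\vartheta8\langle w,B^{-1}w\rangle\ge\frac\vartheta8\,\frac{\langle w,u\rangle^2}{\langle u,Bu\rangle}\ge\frac{\vartheta K}{24}\ge(60\mu)^2 .$$
So $T[\bar z,u,u]\le-3\mu$ with probability at least $0.48$.

Finally, $m^k\le e$. For large $C$, (8) gives $\|z_1-\bar z\|\le10^{-3}\mu/\sqrt{L\kappa}$ with probability at least $0.99$.

Suppose all three events hold. Since $B\preceq3LI$, we get $\langle z_1,Bz_1\rangle\le\mu^2/(400\kappa)$, which gives the first two conditions for a good point. For the third,
$$\langle u,\nabla^2\hat f(z_1)u\rangle\le\mu-3\mu+\|T\|_{\rm op}\|z_1-\bar z\|+\tfrac\kappa2\|z_1\|^2\le-\mu.\qquad∎$$

**Lemma C.3.** *If $z$ is good at scale $\mu$, then with probability at least $0.89$ one of its three candidates $s$ has $\hat f(s)\le f(x)-\epsilon$.*

*Proof.* Now $k=\lceil C(L/\mu)\log\Lambda\rceil$ and $1+\eta\mu/2\le m\le3/2$. Split $v_k=v_-+v_+$, where $v_-$ is the component in the eigenspaces of $\nabla^2\hat f(z)$ with eigenvalue at most $-\mu/3$.

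With probability at least $0.89$, both $\Xi\le100k\sqrt d$ holds and the component of $\bar v$ along a bottom eigenvector has magnitude at least $m^{k-1}/10$. The part of $\bar v$ that corresponds to $v_+$ has norm at most
$$(1+\eta\mu/3)^k\,\Xi\le m^ke^{-k\eta\mu/8}\,\Xi\le m^k\Lambda^{-C/16}\,\Xi .$$
For large $C$, (8) then gives $\|v_-\|\ge m^k/20$ and $\|v_+\|\le m^k/(100\Lambda)$. It follows that
$$\big\langle v_k,(\nabla^2\hat f(z)+\tfrac\mu4I)v_k\big\rangle\le-\tfrac\mu{12}\|v_-\|^2+\tfrac54L\|v_+\|^2\le0 .$$

After rescaling, $\|v\|^2=\mu/(4\kappa)$. Odd-order terms cancel in the following two averages, so Taylor's theorem gives
$$\tfrac12\big(\hat f(z+v)+\hat f(z-v)\big)\le\hat f(z)-\tfrac\mu8\|v\|^2+\tfrac\kappa{24}\|v\|^4\le\hat f(z)-\frac{\mu^2}{36\kappa},$$
$$\tfrac12\big(\hat f(z)+\hat f(-z)\big)\le f(x)+\tfrac12\langle z,Hz\rangle+\tfrac\kappa{24}\|z\|^4\le f(x)+\frac{\mu^2}{400\kappa}.$$
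Thus $\min_\pm\hat f(z\pm v)+\hat f(-z)\le2f(x)-\mu^2/(50\kappa)$. The best candidate gains at least $\mu^2/(100\kappa)\ge\epsilon$. ∎

*Proof of Theorem 3.4.* Since $\gamma\le Lb$, each gradient step lowers $f$ by at least $\gamma^2/(2L)=\epsilon\mu_0/(8L)$. There are therefore at most $8L\Delta/(\epsilon\mu_0)$ such steps. There are at most $1+\Delta/\epsilon$ rounds of trials. Summing over the scales, each round uses $O(J(L/\mu_0)\log\Lambda)$ queries. This gives the stated count.

Consider a round in which $x$ is not an $(\epsilon,K)$-minimizer. If $\lambda_{\min}(H)<-\mu_0$, then $z=0$ is good at the smallest scale, which is less than $2\mu_0$. Otherwise, Lemma C.2 applies. In both cases, Lemma C.3 shows that each trial at some scale succeeds with probability at least $1/4$.

The round therefore returns $x$ with probability at most $(3/4)^J\le\delta/(1+\Delta/\epsilon)$. A union bound over the rounds completes the proof. ∎
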